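\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\cS{\mathcal{S}}
\def\la{\langle}
\def\ra{\rangle}

\title{Subdivisions of delta-matroid polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Delta-matroids, Polytope Subdivisions, Beta Invariant, Orthogonal Grassmannians}
\subjclass[2020]{05B35, 52B40, 14T15}

\begin{document}

\begin{abstract}
We bound the number of pieces in a subdivision of a delta-matroid polytope into delta-matroid polytopes. The bound comes from a new polynomial invariant that extends the beta invariant of matroids, and this answers a question of Eur, Larson and Spink. In dimension $n$ there are at most $11^{n/3}\leq 2.224^n$ pieces, and for large $n$ there can be more than $2.16^n$. For the demicube we find the exact maximum number of connected pieces, $(n-2)2^{n-3}$, and the asymptotic maximum number of pieces with any fixed number of components. Neither regularity nor realizability is assumed.
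\end{abstract}

\maketitle

\section{Introduction.}

Fix a set $E$ with $n$ elements. A \emph{delta-matroid polytope} is a polytope with vertices in $\{0,1\}^E$ each of whose edges changes at most two coordinates. It is \emph{even} if each edge changes exactly two. The basic even example is the \emph{demicube}, the convex hull of the points of $\{0,1\}^E$ with even coordinate sum. A \emph{subdivision} cuts a delta-matroid polytope into others of the same dimension, its \emph{pieces}. We study how many pieces there can be.

For matroid polytopes, those on which the coordinate sum is constant, the question has a long history. Their subdivisions appear in Kapranov's work \cite{Kap} on Chow quotients of Grassmannians, where the pieces index the components of a limit of torus orbit closures. Speyer \cite{Sp1} proved that a subdivision of the hypersimplex of rank $r$ has at most $\binom{n-2}{r-1}$ pieces. The reason is that Crapo's beta invariant \cite{Cr} is additive over the pieces and positive on each. Speyer also conjectured bounds for the faces of higher codimension, and introduced the $g$-polynomial \cite{Sp2} to prove them in the case realizable in characteristic zero. The polynomial was extended to all matroids in \cite{FS}, and the conjecture was settled by Berget and Fink \cite{BF}, after a reduction by Fink, Shaw and Speyer \cite{FSS}.

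Delta-matroids, introduced by Bouchet \cite{Bou}, take the place of matroids for maximal isotropic Grassmannians; see \cite{BGW}. Rinc\'on \cite{Rin} showed that the valuated delta-matroids of Dress and Wenzel \cite{DW} are the height functions that induce even subdivisions, and computed those subdivisions for $n\leq 5$; see also \cite{Cor}. The intersection theory of delta-matroids was developed in \cite{EFLS} and their $K$-theory in \cite{ELS}. In \cite{ELS}, \S~1, Eur, Larson and Spink ask whether there is an invariant of delta-matroids that gives strong bounds on the number of pieces of a subdivision. Volume gives a bound of factorial size. In the even case, counting the pieces around each vertex gives one of order $4^n$. We know of no better bound in the literature.

We answer the question with a polynomial $B_P(s)$, which we call the \emph{beta polynomial} of $P$; see Definition~\ref{betadef}. It is additive over the pieces of a subdivision and multiplicative on products, and its coefficients are nonnegative. For a connected matroid on at least two elements, its constant term is twice the beta invariant. Theorem~\ref{main1} states the bounds it gives. A subdivision of an $n$-dimensional delta-matroid polytope has at most $11^{n/3}$ pieces. A subdivision of the demicube has at most $\binom nm2^{n-3m}$ pieces with $m$ connected components, and at most $(n-2)2^{n-3}$ connected pieces.

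Theorem~\ref{main2} shows how strong these bounds are. The last one is attained for each $n\geq 3$, and the one before it is asymptotically attained for each fixed $m\geq 1$. As for the first, the base $11^{1/3}=2.2239\ldots$ cannot be replaced by $2.16$. In particular, no bound of the form $2^n$ times a polynomial holds, in contrast with matroids. The difference is due to the fact that a disconnected delta-matroid can have a polytope of full dimension.

The beta polynomial is defined by a sum over vertices, in the manner of Brion \cite{Bri}. Its coefficients can be read as intersection numbers on the toric variety of $P$, between powers of the polarization and Chern classes of the isotropic tautological class of \cite{EFLS}. The passage from such sums to weights on faces is that of Katz and Payne \cite{KP}. We prove what we need directly, from the divergence theorem for exponential integrals, as used by Barvinok \cite{Bar}. The key step is Theorem~\ref{pos}. It says that when a connected even polytope has full dimension, the constant term of its beta polynomial vanishes, but the other coefficients are at least those of the tetrahedron.

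Two questions remain. We do not determine the exact exponential growth rate of the maximum number of pieces, which Proposition~\ref{rate} places between $2.16$ and $2.224$. Also, among the faces of positive codimension we treat only the connected ones, for which we obtain a sharp bound as well. The others may require the methods of \cite{BF}.

\section{The beta polynomial}\label{sec:beta}

\textbf{Fix} a finite set $E$ and put $n:=|E|$. Let $e_i$, for $i\in E$, be the standard basis of $\R^E$. We identify a subset of $E$ with its indicator vector.

A \emph{delta-matroid polytope} is a nonempty polytope $P\subset\R^E$ with vertices in $\{0,1\}^E$ and edges parallel to vectors $e_i$ or $e_i\pm e_j$. Equivalently, its vertices satisfy the \emph{symmetric exchange axiom}: given vertices $X,Y\subseteq E$ and $i\in X\triangle Y$, there is $j\in X\triangle Y$, possibly equal to $i$, such that $X\triangle\{i,j\}$ is a vertex; see \cite{BGW}. Faces, products and coordinate projections of delta-matroid polytopes are delta-matroid polytopes. So are their images under compositions of the reflections $x_i\mapsto 1-x_i$, called \emph{twists}. We say $P$ is \emph{full} if $\dim P=n$.

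A \emph{subdivision} of $P$ is a finite collection of delta-matroid polytopes of dimension $\dim P$, its \emph{pieces}, with union $P$ and disjoint relative interiors. It is \emph{face-to-face} if any two pieces meet along a common face, possibly empty. In this case a common facet of two pieces is called a \emph{wall}.

\subsection{Even components}

We call $K\subseteq E$ a \emph{parity set} of $P$ if $\sum_{i\in K}v_i$ has the same parity for all vertices $v$ of $P$. Thus $P$ is even if and only if $E$ is a parity set. An even $P$ is \emph{connected} if $E$ is its only nonempty parity set. Let $P_K$ denote the projection of $P$ to $\R^K$.

\begin{prop}\label{decomp}
The minimal nonempty parity sets $E_1,\dots,E_m$ of $P$ are disjoint. If $E_0$ is the complement of their union, then
\[
P=P_{E_0}\times P_{E_1}\times\cdots\times P_{E_m}.
\]
The first factor has no nonempty parity set, and the others are even and connected.
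\end{prop}

\begin{proof}
Let $K$ be a parity set. Each edge of $P$ is parallel to $\R^K$ or to $\R^{E-K}$. A vertex maximizes a linear form if and only if the form increases along no edge from it. Hence a vertex that maximizes $(y',y'')\in\R^K\times\R^{E-K}$ maximizes $(y',0)$ and $(0,y'')$ too. So $P$ and $P_K\times P_{E-K}$ have the same support function, and are equal. It follows that if $K'$ is another parity set, then so are $K'\cap K$ and $K'-K$. The proposition follows from these two facts.
\end{proof}

We call $P_{E_1},\dots,P_{E_m}$ the \emph{even components} of $P$. If $P$ is even, then $E_0=\emptyset$, and they are the connected components of the delta-matroid in the usual sense.

\subsection{Sums over vertices}

Let $L_P$ be the linear space parallel to $P$, with the Lebesgue measure for which $L_P\cap\z^E$ has covolume $1$. For each facet $F$ of $P$, let $h_F$ be the affine function on the affine span of $P$ which vanishes on $F$, is nonnegative on $P$, and whose linear part $u_F$ maps $L_P\cap\z^E$ onto $\z$.

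For each vertex $v$, let $C_{P,v}\subseteq L_P$ be the cone generated by $P-v$, and put
\[
\tau_{P,v}(y):=\int_{C_{P,v}}e^{\la y,x\ra}\,dx.
\]
The integral converges when $y$ is negative on $C_{P,v}-\{0\}$, and we regard it as a rational function of $y$. Indeed, triangulate $C_{P,v}$ without new rays. Then
\begin{equation}\label{tri}
\tau_{P,v}(y)=\sum_{\sigma}\mu_\sigma\prod_{a}\frac{-1}{\la y,a\ra},
\end{equation}
where $\sigma$ runs over the maximal cones, $a$ runs over the primitive generators of $\sigma$, and $\mu_\sigma$ is the index in $L_P\cap\z^E$ of the lattice they generate. If $P$ is a point, then $\tau_{P,v}=1$.

For each integer $m\geq 0$, put
\[
W^m_P(y):=\sum_v c_v(y)\,\la y,v\ra^m\,\tau_{P,v}(y),
\quad\text{where}\quad
c_v(y):=\prod_{i\in E}\big(1+(2v_i-1)y_i\big).
\]

\begin{prop}\label{rec}
Each $W^m_P$ is a polynomial. The numbers $b_m(P):=W^m_P(0)$ satisfy
\begin{equation}\label{height}
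b_m(P)=\sum_F h_F(x)\,b_{m-1}(F)
\end{equation}
for each $m\geq1$ and each $x$ in the affine span of $P$, where $F$ runs over the facets of $P$. Furthermore, $b_0(P)=1$ if $P$ is a point, and $b_0(P)=2$ if $P$ is a segment.
\end{prop}

\begin{proof}
For each $a\in L_P$, the divergence theorem for the vector field $e^{\la y,\cdot\ra}a$ on $C_{P,v}$ gives
\[
\la y,a\ra\,\tau_{P,v}=-\sum_{F\ni v}u_F(a)\,\tau_{F,v}.
\]
(With our measures, the unit normals are replaced by the primitive ones.) Take $a=x-v$, so that $u_F(a)=h_F(x)$. Multiplying by $c_v\la y,v\ra^{m-1}$ and summing over $v$, we get
\begin{equation}\label{stokes}
W^m_P-\la y,x\ra W^{m-1}_P=\sum_F h_F(x)\,W^{m-1}_F.
\end{equation}

We show that $W^0_P$ is a polynomial by induction on $\dim P$. For a point $v$ it is $c_v$. For a segment from $v$ to $v'$ it is $(c_{v'}-c_v)/\la y,v'-v\ra$. The segment changes one or two coordinates, and
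\[
(1+p)-(1-p)=2p,\qquad (1+p)(1+q)-(1-p)(1-q)=2(p+q).
\]
So $W^0_P$ is twice the product of the factors of $c_v$ indexed by the unchanged coordinates. Assume now that $\dim P\geq 2$. Subtracting two instances of \eqref{stokes} with $m=1$, we see that $\la y,a\ra W^0_P$ is a polynomial for each $a\in L_P$. Two independent vectors $a$ give coprime linear forms, so $W^0_P$ is a polynomial.

Now \eqref{stokes} shows by induction on $m$ that all the $W^m_P$ are polynomials, and setting $y=0$ gives \eqref{height}.
\end{proof}

\begin{defn}\label{betadef}
The \emph{beta polynomial} of $P$ is
\[
B_P(s):=\sum_{m\geq0}b_m(P)\frac{s^m}{m!}.
\]
\end{defn}

By \eqref{height}, its degree is at most $\dim P$. The reflection $x_i\mapsto1-x_i$ changes $W^0_P$ by the substitution $y_i\mapsto-y_i$. So $b_0$ is invariant under twists, and by \eqref{height} so is $B_P$.

\begin{prop}\label{add}
If $\cS$ is a subdivision of $P$, then $B_P=\sum_{Q\in\cS}B_Q$. Also, $B_{P\times P'}=B_PB_{P'}$ for delta-matroid polytopes on disjoint sets.
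\end{prop}

\begin{proof}
A point of $\{0,1\}^E$ that lies on $P$, or on a piece, is a vertex of it. For each vertex $v$ of $P$, the cones $C_{Q,v}$ of the pieces $Q\ni v$ cover $C_{P,v}$ and overlap in measure zero. So $\tau_{P,v}=\sum_{Q\ni v}\tau_{Q,v}$, which gives the first statement. Both $\tau$ and $c$ are multiplicative on products, so the second follows from the binomial theorem.
\end{proof}

In particular, dropping a coordinate that is constant on $P$ does not change $B_P$.

\subsection{Deletion and contraction}

\begin{prop}\label{delcon}
Assume $x_i$ is not constant on $P$. Then $b_0(P)=\sum b_0(F)$, where $F$ runs over those of the two faces $P\cap\{x_i=0\}$ and $P\cap\{x_i=1\}$ that are facets of $P$.
\end{prop}

\begin{proof}
Let $v$ be a vertex and put $F:=P\cap\{x_i=v_i\}$. We compute the limit of $(1+(2v_i-1)y_i)\tau_{P,v}$ as $y_i\to\infty$, the other variables being fixed and general. Each cone $\sigma$ in \eqref{tri} has a generator $a$ with $a_i\neq0$, and then $a_i=1-2v_i$. The cones with two or more such generators contribute zero to the limit. Cones with exactly one exist only if $F$ is a facet. In that case their intersections with $L_F$ triangulate $C_{F,v}$, and have the same indices $\mu_\sigma$ because $a_i=\pm1$. So the limit is $\tau_{F,v}$ if $F$ is a facet, and zero otherwise.

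Thus the polynomial $W^0_P$ has a finite limit as $y_i\to\infty$, and hence is equal to this limit. The limit is the sum, over the facets $F$ in the statement, of the polynomial $W^0_F$ with its factor $1\pm y_i$ removed. Set $y=0$.
\end{proof}

By induction on the dimension, $b_0(P)$ is an integer with
\begin{equation}\label{range}
0\leq b_0(P)\leq 2^{\dim P},
\end{equation}
and it is even unless $P$ is a point. Taking $x\in P$ in \eqref{height}, we see that all the $b_m(P)$ are nonnegative. Hence, for each facet $F$ and each $m\geq1$,
\begin{equation}\label{onefacet}
b_m(P)\geq \Big(\max_P h_F\Big)\,b_{m-1}(F)\geq b_{m-1}(F).
\end{equation}

\begin{rem}
For a connected matroid on at least three elements, Proposition~\ref{delcon} is the deletion--contraction recursion for the beta invariant. So $b_0=2\beta$ for connected matroids on at least two elements, and the additivity of $b_0$ recovers Speyer's bound $\binom{n-2}{r-1}$.
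\end{rem}

\section{Upper bounds}

\subsection{Projections}

For each $i\in E$, let $\pi_i$ be the projection that forgets $x_i$.

\begin{prop}\label{proj}
Assume $P$ is full. Then, for each $i\in E$ and $m\geq0$,
\begin{equation}\label{shadow}
\sum_F|u_F(e_i)|\,b_m(F)=2\,b_m(\pi_iP),
\end{equation}
where $F$ runs over the facets of $P$. Furthermore, each coefficient of $B_P(s)$ is at most the corresponding coefficient of $(2+s)^n$.
\end{prop}

\begin{proof}
Let $F$ be a facet with $u_F(e_i)\neq0$. Then $\pi_i$ is injective on $L_F$ and, as $u_F$ is primitive, takes $L_F\cap\z^E$ to a sublattice of index $|u_F(e_i)|$ of $\z^{E-\{i\}}$. So setting $y_i=0$ in $|u_F(e_i)|W^m_F$ gives $W^m_{\pi_iF}$, whence $|u_F(e_i)|b_m(F)=b_m(\pi_iF)$. The projections of the facets with $u_F(e_i)>0$ form a subdivision of $\pi_iP$, and so do those of the facets with $u_F(e_i)<0$. Thus \eqref{shadow} follows from Proposition~\ref{add}.

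Let $o:=(\frac12,\dots,\frac12)$. If $v$ is a vertex of a facet $F$, then
\[
h_F(o)=u_F(o-v)\leq\frac12\sum_{i\in E}|u_F(e_i)|.
\]
So \eqref{height} and \eqref{shadow} give $b_m(P)\leq\sum_ib_{m-1}(\pi_iP)$ for $m\geq1$. The $\pi_iP$ are full. By induction, starting from \eqref{range}, we obtain
\[
b_m(P)\leq n(n-1)\cdots(n-m+1)\,2^{n-m}.\qedhere
\]
\end{proof}

\subsection{First main theorem}

\begin{thm}\label{pos}
Let $P\subset\R^E$ be a delta-matroid polytope.
\begin{enumerate}
\item If $P$ has no nonempty parity set, then $P$ is full and $b_0(P)\geq1$.
\item If $P$ is even, connected and not full, then $L_P$ is the kernel of a linear form with all coefficients $\pm1$, and $b_0(P)\geq1$.
\item If $P$ is even, connected and full, then
\[
b_0(P)=0,\quad b_1(P)\geq4,\quad b_2(P)\geq4\quad\text{and}\quad b_3(P)\geq2.
\]
\item If $P$ is even and full, and $n\geq3$, then a facet $F$ has $b_0(F)\neq0$ if and only if it is connected. Furthermore, $\sum_Fb_0(F)\leq2b_1(P)$.
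\end{enumerate}
\end{thm}

Section~\ref{sec:pos} is devoted to the proof. Granting the theorem, we derive the bounds.

\begin{thm}\label{main1}
Let $\cS$ be a subdivision of a delta-matroid polytope $P\subset\R^E$ of dimension $d$.
\begin{enumerate}
\item There are at most $11^{d/3}$ pieces. If $P$ is full, there are at most $B_P(11^{1/3}-2)$.
\item If $P$ is full, the number $N_m$ of pieces with exactly $m$ even components satisfies
\[
N_m\leq\frac{b_m(P)}{4^m\,m!}\leq\binom nm2^{n-3m}.
\]
\item If $P$ is even and full, and $n\geq3$, at most $(n-2)2^{n-3}$ pieces are connected.
\item If $P$ is the demicube, $n\geq 3$ and $\cS$ is face-to-face, at most $(n-3)2^{n-2}$ walls are connected.
\end{enumerate}
\end{thm}

\begin{proof}
Assume first that $P$ is full. Let $Q$ be a piece with $m$ even components. As $Q$ is full, so are its components. By Propositions~\ref{decomp} and~\ref{add} and Theorem~\ref{pos}, we have, coefficient by coefficient,
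\begin{equation}\label{tetra}
B_Q(s)\geq\Big(4s+2s^2+\frac{s^3}{3}\Big)^m=\Big(\frac{(2+s)^3-8}{3}\Big)^m.
\end{equation}
At $s_0:=11^{1/3}-2>0$ the right-hand side is $1$. Hence Propositions~\ref{add} and~\ref{proj} give
\[
|\cS|\leq\sum_{Q\in\cS}B_Q(s_0)=B_P(s_0)\leq(2+s_0)^n=11^{n/3}.
\]
If $P$ is not full, choose $d$ coordinates such that the projection to them is injective on the affine span of $P$. It takes $\cS$ to a subdivision of a full delta-matroid polytope on $d$ elements. This proves (1). By \eqref{tetra}, the coefficient of $s^m$ in $B_Q$ is at least $4^m$, so the same two propositions give (2).

Let $P$ be as in (3), and let $F$ be a facet with $b_0(F)\neq0$. By Theorem~\ref{pos}, all coefficients of $u_F$ are $\pm1$. For each vertex $v$ of $F$, the number $h_F(o)=u_F(o-v)$ is thus a sum of $n$ terms $\pm\frac12$. They are all positive for only one $v\in\{0,1\}^E$, and $F$ has more than one vertex. So $h_F(o)\leq n/2-1$. Also, $\sum_Fb_0(F)=2b_0(\pi_iP)\leq2^n$ by \eqref{shadow} and \eqref{range}. Therefore \eqref{height} gives
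\begin{equation}\label{b1}
b_1(P)\leq(n-2)2^{n-1},
\end{equation}
and (3) follows from (2) with $m=1$.

Finally, let $P$ and $\cS$ be as in (4), and let $N$ be the number of connected walls. For each of the $2^{n-1}$ odd vertices of the cube, its $n$ neighbors span a simplex which is a connected facet of $P$. We call these the \emph{corner facets}. Each of them is a facet of a piece. Connected facets have $b_0$ positive and even, and each wall lies on two pieces. Thus, by Theorem~\ref{pos} and \eqref{b1},
\[
4N+2^n\leq\sum_{Q\in\cS}\ \sum_{F\text{ facet of }Q}b_0(F)\leq2\sum_{Q\in\cS}b_1(Q)=2b_1(P)\leq(n-2)2^n,
\]
which proves (4).
\end{proof}

\section{Positivity}\label{sec:pos}

We turn to Theorem~\ref{pos}. The idea is that Proposition~\ref{delcon} holds for every coordinate, so we may fix the coordinates in an order adapted to $P$.

\begin{proof}[Proof of Theorem~\ref{pos}]
We divide the argument into five claims.

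\vskip0.2cm

{\bf First Claim:} {\it Statement {\rm(1)} holds.}

\begin{proof}[Proof of the first claim]
Consider the subsets $A\subseteq E$ such that, fixing the coordinates outside $A$ at suitable values $0$ or $1$, we obtain a face $Q$ of $P$ with $\dim Q=|A|$ and $b_0(Q)>0$. The empty set is one of them. Choose a maximal one, and a corresponding face $Q$, viewed in $\R^A$. We must show that $A=E$.

Let $\pi$ be the projection to $\R^{E-A}$. Call a vertex $z$ of $\pi P$ \emph{good} if the fiber of $P$ over $z$ is $Q$. There is at least one good vertex. Consider an edge of $P$ leaving the fiber over a good $z$. Suppose it changes exactly one coordinate $j$ outside $A$. Fixing the coordinates outside $A\cup\{j\}$ as in $z$, we get a face of dimension $|A|+1$, of which $Q$ is a facet cut out by $x_j$. This face has $b_0>0$ by Proposition~\ref{delcon}, against the maximality of $A$. So the edge changes two coordinates outside $A$, and none in $A$.

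Let $z'$ be a vertex of $\pi P$ adjacent to the good vertex $z$. The vertices of the face $P\cap\pi^{-1}[z,z']$ lie over $z$ or over $z'$. Each is joined by an edge to a vertex in the other fiber, because a vertex that does not maximize a linear form has an edge along which the form increases. These edges change no coordinate in $A$. So $z'$ is good, and differs from $z$ in exactly two coordinates.

The graph of $\pi P$ is connected, so all its vertices have coordinate sums of the same parity. Thus $E-A$ is a parity set of $P$, and is therefore empty.
\end{proof}

From now on $P$ is even. For each vertex $v$, let $\Gamma_v$ be the graph on $E$ in which $i$ and $j$ are adjacent if changing $v_i$ and $v_j$ yields a vertex of $P$. By parity, that vertex and $v$ are the only vertices of $P$ on a square face of the cube, so they span an edge. Hence the edges of $\Gamma_v$ correspond to the edges of $P$ at $v$.

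After a twist we may assume $v=0$. Then $C_{P,0}$ is generated by the $e_i+e_j$ for the edges $ij$ of $\Gamma_0$. Suppose $\Gamma_0$ is connected. A linear form vanishing on $L_P$ has opposite coefficients at the ends of each edge. So $P$ is full if $\Gamma_0$ is not bipartite. If $\Gamma_0$ is bipartite, then $L_P$ is the kernel of the form with coefficients $1$ on one side and $-1$ on the other.

\vskip0.2cm

{\bf Second Claim:} {\it If $P$ is connected, then $\Gamma_v$ is connected for each vertex $v$.}

\begin{proof}[Proof of the second claim]
Let $K\subseteq E$ be such that no edge of $\Gamma_v$ joins $K$ to $E-K$. We show that the same holds at each vertex $v'$ adjacent to $v$. We may assume that $v=0$ and, exchanging $K$ with $E-K$ if necessary, that $v'$ is supported in $K$. An edge of $\Gamma_{v'}$ between $K$ and $E-K$ would give a vertex of $P$ with exactly one nonzero coordinate outside $K$. But each vertex lies in $C_{P,0}$, so its part outside $K$ is a nonnegative combination of vectors $e_i+e_j$ with $i\neq j$, a contradiction.

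It follows that each edge of $P$ changes an even number of coordinates in $K$. So $K$ is a parity set, and hence is $\emptyset$ or $E$.
\end{proof}

{\bf Third Claim:} {\it If $\Gamma_v$ is connected and bipartite, then $b_0(P)\geq1$. If in addition $n\geq3$, then $b_0(P)\geq2$, $b_1(P)\geq2$ and $b_2(P)\geq1$. In particular, Statement {\rm(2)} holds.}

\begin{proof}[Proof of the third claim]
Assume $v=0$. Number the elements of $E$ so that each one but the first has an earlier neighbor in $\Gamma_0$. Let $P_j$ be the face of $P$ where $x_{j+1},\dots,x_n$ vanish. Its graph at $0$ is the subgraph induced on $\{1,\dots,j\}$, which is connected and bipartite. So $\dim P_j=j-1$, and $P_{j-1}$ is the facet of $P_j$ cut out by $x_j=0$. Proposition~\ref{delcon} gives $b_0(P_j)\geq b_0(P_{j-1})$. Thus $b_0(P_1)=1$ and $b_0(P_j)\geq b_0(P_2)=2$ for $j\geq2$. If $n\geq3$, then \eqref{onefacet} gives $b_1(P)\geq b_0(P_{n-1})\geq2$ and $b_2(P)\geq b_0(P_{n-2})\geq1$.
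\end{proof}

{\bf Fourth Claim:} {\it Statement {\rm(3)} holds.}

\begin{proof}[Proof of the fourth claim]
If $b_0(P)$ were nonzero, repeated use of Proposition~\ref{delcon} would give a face of dimension $1$ on which $n-1$ coordinates are constant. An even polytope has no such edge. So $b_0(P)=0$.

Assume $0$ is a vertex. The graph $\Gamma_0$ is connected and not bipartite, so $n\geq3$. Number $E$ as in the proof of the Third Claim. Going through $E$ in order, put an element in a set $T$ if and only if it has no earlier neighbor in $T$. Then $T$ is independent in $\Gamma_0$. So the form
\[
u:=\sum_{j\notin T}x_j-\sum_{j\in T}x_j
\]
is nonnegative on $C_{P,0}$, and hence on $P$. Let $F$ be the face where it vanishes. (For the faces of cones generated by the edges of a graph, compare \cite{OH}.)

The graph of $F$ at $0$ consists of the edges of $\Gamma_0$ between $T$ and $E-T$. It is connected. Indeed, an element outside $T$ has an earlier neighbor in $T$, whereas an element of $T$ other than the first has an earlier neighbor, necessarily outside $T$. So $F$ is a facet, $h_F=u$, and the Third Claim applies to $F$. As $P$ is even, $u$ takes even values on its vertices, whence $\max_Ph_F\geq2$. By \eqref{onefacet}, we have $b_m(P)\geq2b_{m-1}(F)$ for each $m\geq1$, and the three inequalities follow.
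\end{proof}

{\bf Fifth Claim:} {\it Statement {\rm(4)} holds.}

\begin{proof}[Proof of the fifth claim]
A facet $F$ is the product of its even components, and exactly one of them is not full. By (2), (3) and Proposition~\ref{add}, we have $b_0(F)\neq0$ if and only if there is no other component. In that case all coefficients of $u_F$ are $\pm1$. By \eqref{height}, it is enough to find $x\in P$ such that $h_F(x)\geq\frac12$ for all such $F$.

Assume $0$ is a vertex. Since $P$ is full, $\Gamma_0$ is not bipartite. Let $C$ be a shortest odd cycle in it. Then $C$ has no chord.

We show by induction that the set $X$ covered by a matching of $C$ is a vertex of $P$. Suppose $X\neq\emptyset$. Since $X$ misses an element of $C$, there is $i\in X$ whose only neighbor in $X$ is the element $j$ matched to it. By induction, $Y:=X-\{i,j\}$ is a vertex. Symmetric exchange for $Y$ and $\{i,j\}$ gives a vertex $Z=Y\triangle\{i,l\}$ with $l\in X$, and $l\neq i$ by parity. Symmetric exchange for $\emptyset$ and $Z$ gives a neighbor of $i$ in $Z$. Since $Z\subseteq X$, this neighbor is $j$. So $l=j$ and $Z=X$.

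Put $x:=\frac14\sum(e_i+e_j)$, the sum over the edges $ij$ of $C$. Let $a=e_i+e_j$ be one of the summands. The other edges of $C$ split into two matchings. Let $v_1$ and $v_2$ be the corresponding vertices of $P$. Then
\[
x-\tfrac14a=\tfrac14v_1+\tfrac14v_2+\tfrac12\cdot0
\quad\text{and}\quad
x+\tfrac14a=\tfrac14v_1+\tfrac14v_2+\tfrac12a
\]
lie on $P$. Hence $x\in P$, and $h_F(x)\geq\frac14|u_F(a)|$ for each facet $F$. If all coefficients of $u_F$ are $\pm1$, then $|u_F(a)|=2$ for some edge of $C$, because $C$ is odd. So $h_F(x)\geq\frac12$.
\end{proof}

All four statements have been established.
\end{proof}

\section{Caterpillar subdivisions}

\textbf{Assume} $n\geq3$. \textbf{Fix} a path with \emph{nodes} $1,\dots,n-2$, whose $n-3$ edges we call \emph{inner}. Attach $n$ more edges, called \emph{legs} and indexed by $E$, so that each node lies on exactly three edges.

\subsection{Construction}

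A \emph{state} $\sigma$ assigns a sign $\sigma_e=\pm1$ to each edge, in such a way that the three signs at each node have product $1$. A state is determined by its signs on the legs, which are subject only to having product $1$. So $x_i=(1-\sigma_i)/2$ identifies the states with the vertices of the demicube.

Assign the weights $3,3^2,\dots,3^{n-3}$ to the inner edges, in any order, and let $\ell_e$ be the weight of $e$. For each $y\in\R^E$, let $Q_y$ be the convex hull in $\R^E$ of the states that maximize
\[
H_y(\sigma):=\sum_{i\in E}y_i\sigma_i+\sum_{e\text{ inner}}\ell_e\sigma_e.
\]
The $Q_y$ are the cells of a regular, and hence face-to-face, polyhedral subdivision of the demicube. We call it a \emph{caterpillar subdivision}.

\begin{prop}
Each $Q_y$ is an even delta-matroid polytope.
\end{prop}

\begin{proof}
We use the standard exchange along a path. Let $\sigma$ and $\sigma'$ be distinct maximizers. The edges on which they differ form disjoint paths, each from a leg to a leg. Swapping the signs of $\sigma$ and $\sigma'$ along one of these paths gives two states with the same sum $\sigma+\sigma'$. They are thus maximizers too. If there is more than one path, they are different from $\sigma$ and $\sigma'$, and so $\sigma$ and $\sigma'$ do not span an edge of $Q_y$. Hence each edge changes exactly two coordinates.
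\end{proof}

A nonempty set of nodes $p_1<\dots<p_m$ is \emph{admissible} if, for each $j<m$, the heaviest edge on the path from $p_j$ to $p_{j+1}$ contains neither $p_j$ nor $p_{j+1}$.

\begin{prop}\label{count}
If there are $A_m$ admissible sets of $m$ nodes, then the caterpillar subdivision has at least $2^{n-3m}A_m$ pieces with exactly $m$ components. For $m=1$, each of these pieces has at least four connected facets.
\end{prop}

\begin{proof}
Take an admissible set $p_1<\dots<p_m$. Call the $p_j$ \emph{cores}, the heaviest edges between consecutive cores \emph{cut edges}, and the ends of the cut edges \emph{cut nodes}. There are $2(m-1)$ cut nodes. The remaining $n-3m$ nodes are called \emph{ordinary}. Removing the cut edges leaves $m$ \emph{blocks}, each with one core.

We choose a number $a_{p,e}$ for each node $p$ and each edge $e$ at $p$, so that $a_{p,e}+a_{q,e}=\ell_e$ for each inner edge $e=pq$. At a core, the three numbers are zero. We proceed outward in each block. When we reach a node $q$ from $p$ along $e$, the value $a:=a_{q,e}=\ell_e-a_{p,e}$ is forced, and we continue as follows.
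\begin{enumerate}
\item If $q$ is ordinary, we choose the other two numbers at $q$ in $\{a,-a\}$ so that the product of the three is negative.
\item If $q$ is a cut node, on the cut edge $f$, we put $-a$ on its leg and $a_{q,f}:=\ell_f/2$.
\end{enumerate}
By induction, $a$ is a sum, with coefficients $\pm1$, of the weights on the path from the core to $q$. These are distinct powers of $3$. So $a\neq0$, and in (1) there are two choices. In (2) all these weights are smaller than $\ell_f$, so $|a|<\ell_f/2$. In total there are $2^{n-3m}$ choices.

For each leg $i$, at the node $p$, put $y_i:=a_{p,i}$. Then $H_y=\sum_pH_p$, where $H_p:=\sum_ea_{p,e}\sigma_e$. There are four triples of signs with product $1$ at $p$. Call \emph{optimal} those that maximize $H_p$. At a core all four are optimal. At an ordinary node three are, those differing from the signs of the $a_{p,e}$ in exactly one place. At a cut node two are, those with sign $1$ on the cut edge.

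At each node, each edge that is not a cut edge takes both signs among the optimal triples. As our graph is a tree, every optimal triple extends to a state that is optimal at all nodes. So the maximizers of $H_y$ are exactly the states optimal at all nodes, and $Q_y$ determines the set of optimal triples at each node. It thus determines the cores and the choices made in (1). So different data give different polytopes $Q_y$.

The polytope $Q_y$ is a product, with one factor for each block. We show that each factor is full and connected. Grow the block from its core, one node at a time. At each stage, consider the polytope spanned by the signs that the maximizers take on the edges leaving the current set of nodes, cut edges excluded. At the start it is the demicube of dimension $3$, a tetrahedron, which is full and connected. Adding a cut node only renames a coordinate. Adding an ordinary node replaces a coordinate $\sigma_e$ by two, $\sigma_f$ and $\sigma_g$, with $\sigma_e=\sigma_f\sigma_g$. The three optimal triples give three affinely independent points $(\sigma_f,\sigma_g)$, so $\sigma_e$ is an affine function of them. Two of the three have the same $\sigma_e$ and differ in both $\sigma_f$ and $\sigma_g$. Hence the new polytope maps affinely onto the old one, with a fiber of positive dimension, and is therefore full. Also, a parity set of the new polytope contains both or neither of $f$ and $g$, and replacing the pair by $e$ gives a parity set of the old one. So the new polytope is connected.

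Thus $Q_y$ is a piece with $m$ components. If $m=1$, we have obtained an affine map from $Q_y$ onto the tetrahedron. The preimages of the four triangles are distinct proper faces. The same induction, started from a triangle, shows that they are connected and of dimension $n-1$.
\end{proof}

\subsection{Second main theorem}

\begin{thm}\label{main2}
The following statements hold for the demicube of dimension $n\geq3$.
\begin{enumerate}
\item Every caterpillar subdivision has exactly $(n-2)2^{n-3}$ connected pieces and exactly $(n-3)2^{n-2}$ connected walls.
\item For each fixed $m\geq1$, the maximum number of pieces with $m$ components in a subdivision is asymptotic to $\binom nm2^{n-3m}$ as $n\to\infty$.
\item There is a constant $c>0$ such that, for each $n$, some caterpillar subdivision has at least $c\,(80/37)^n$ pieces. This exceeds $2.16^n$ for large $n$.
\end{enumerate}
\end{thm}

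\begin{proof}
The upper bounds in (1) and (2) are those of Theorem~\ref{main1}. We prove the lower bounds.

Each single node is admissible. So Proposition~\ref{count} gives $(n-2)2^{n-3}$ connected pieces, each with at least four connected facets. A facet of the demicube is either a corner facet or has a constant coordinate. So the only connected facets of pieces that lie on the boundary are the $2^{n-1}$ corner facets. The number of connected walls is thus at least
\[
\tfrac12\big(4(n-2)2^{n-3}-2^{n-1}\big)=(n-3)2^{n-2}.
\]
This proves (1).

Now choose the order of the weights uniformly at random. For $d\geq3$, the heaviest of $d$ consecutive edges is neither the first nor the last with probability $\theta_d:=1-2/d$. For $d=1,2$ the probability is $\theta_d:=0$. These events are independent for disjoint sets of edges. By Proposition~\ref{count}, the expected number of pieces with $m$ components is at least
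\begin{equation}\label{expect}
2^{n-3m}\sum_{1\leq p_1<\dots<p_m\leq n-2}\ \prod_{j=1}^{m-1}\theta_{p_{j+1}-p_j}.
\end{equation}
For fixed $m$, all but $O(n^{m-1/2})$ of the $\binom{n-2}{m}$ terms have all differences $p_{j+1}-p_j$ at least $\sqrt n$. Each such term is at least $(1-2/\sqrt n)^{m-1}$ for large $n$. So \eqref{expect} is $(1-o(1))\binom nm2^{n-3m}$, which proves (2).

As for (3), for each $k\geq0$ let $T_k$ be the sum of the products $\prod_j(\theta_{d_j}/8)$ over all finite sequences of positive integers $d_j$ with sum at most $k$, the empty one included. Summing \eqref{expect} over $m$, and keeping only the terms with $p_1=1$, we see that the expected number of pieces is at least $2^{n-3}T_{n-3}$. For $z:=37/40$ we have
\[
\sum_{d\geq3}\theta_dz^d=\frac{z^3}{1-z}+2\log(1-z)+2z+z^2=8.07\ldots>8.
\]
So there is an integer $D$ such that $\sum_{d\leq D}(\theta_d/8)z^d\geq1$. Then $T_k\geq z^{D-k}$ for each $k\geq0$. Indeed, this holds for $k\leq D$ because $T_k\geq1$. For $k>D$, by induction,
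\[
T_k\geq\sum_{d\leq D}\frac{\theta_d}{8}\,T_{k-d}\geq z^{D-k}\sum_{d\leq D}\frac{\theta_d}{8}\,z^d\geq z^{D-k}.
\]
Hence some order of the weights gives at least $z^D(2/z)^{n-3}$ pieces, and $2/z=80/37>2.16$.
\end{proof}

\begin{prop}\label{rate}
Let $f(n)$ be the maximum number of pieces in a subdivision of a delta-matroid polytope of dimension $n$. Then $\lambda:=\lim f(n)^{1/n}$ exists, and
\[
2.16<\lambda\leq11^{1/3}<2.224.
\]
\end{prop}

\begin{proof}
A product of subdivisions is a subdivision, so $f(n+n')\geq f(n)f(n')$. Thus the limit exists by Fekete's lemma. The inequalities follow from Theorems~\ref{main1} and~\ref{main2}.
\end{proof}

\end{document}
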